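\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\del}{\setminus}
\DeclareMathOperator{\att}{att}

\title{A short proof that graphs with girth $2\ell\geq8$ and without longer even holes are $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mathcal{H}_{\ell}$ be the class of graphs of girth $2\ell$ in which every even hole has length $2\ell$. Chen proved for $\ell\geq5$, and Wang and Wu for $\ell=4$, that every graph in $\mathcal{H}_{\ell}$ has a vertex of degree two or a $K_1$- or $K_2$-cut, and deduced that these graphs are $3$-colorable. We give one short proof for all $\ell\geq4$.
\end{abstract}

\section{Introduction}

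Graphs in this paper are finite and simple. A graph is \emph{$3$-colorable} if its vertex set is the union of three stable sets. Its \emph{girth} is the length of a shortest cycle. A \emph{hole} is a chordless cycle with at least four vertices, and it is \emph{even} or \emph{odd} according to its length.

Excluding even holes strongly restricts the chromatic number. Chudnovsky and Seymour \cite{CS-even} showed that $\chi\leq2\omega-1$ for graphs with no even hole, and Lagoutte \cite{La} bounded the chromatic number of triangle-free graphs whose even holes all have length four. Radovanovi\'c and Vu\v{s}kovi\'c \cite{RV} proved that a triangle-free graph with no induced subdivision of $K_{2,3}$ is $3$-colorable. Every such subdivision has an even hole, so each of \cite{CS-even} and \cite{RV} implies the following.

\begin{theorem}\label{ehf}
Every triangle-free graph with no even hole is $3$-colorable.
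\end{theorem}

For $\ell\geq2$, write $\mathcal{H}_{\ell}$ for the class of graphs of girth $2\ell$ in which every even hole has length $2\ell$. The next conjecture is due to Wu, Xu and Xu (see \cite{Ch}).

\begin{conjecture}
For every $\ell\geq2$, the graphs in $\mathcal{H}_{\ell}$ are $3$-colorable.
\end{conjecture}

Chen \cite{Ch} settled the case $\ell\geq5$. That proof classifies the induced subdivisions of $K_4$ and of several larger graphs, and then examines the possible positions of the ends of all short jumps over an even hole. Wang and Wu \cite{WW} reached $\ell=4$ by a further case analysis based on Chen's lemmas. We prove both results together.

\begin{theorem}\label{main}
If $\ell\geq4$, then every graph in $\mathcal{H}_{\ell}$ is $3$-colorable.
\end{theorem}

We also recover the stronger statement of \cite{Ch,WW}. A \emph{$K_i$-cut} is a clique of size $i$ whose deletion increases the number of components.

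\begin{theorem}\label{main+}
If $\ell\geq4$, then every graph in $\mathcal{H}_{\ell}$ has a vertex of degree two, a $K_1$-cut or a $K_2$-cut.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{main+}]
Suppose that some graph in $\mathcal{H}_{\ell}$ is not $3$-colorable, and take a minimal induced subgraph $G$ that is not $3$-colorable. Then $G$ has minimum degree at least three. It has no $K_1$- or $K_2$-cut, since colorings of the two sides can be made to agree on a clique. By Theorem \ref{ehf}, $G$ has an even hole. This hole has length $2\ell$, so $G\in\mathcal{H}_{\ell}$, contrary to Theorem \ref{main+}.
\end{proof}

Theorem \ref{ehf} is needed here only because $\mathcal{H}_{\ell}$ is not closed under taking induced subgraphs, a step left implicit in \cite{Ch,WW}. The proof of Theorem \ref{main+} uses no outside result.

Two changes make the proof short. First, we replace the even hole by the union $H$ of \emph{all} paths of length $\ell$ between two suitable vertices. The two parity types of jumps in \cite{Ch} then reduce to one. Second, we fix a single jump $P$ and grow a connected set from a distant vertex of $H$, stopping as soon as its neighbors in $H\cup P$ do not form a clique. At most one vertex of this set has a neighbor in the interior of $P$, and parity then gives a contradiction. No classification of subdivisions is needed.

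Several ingredients come from earlier work. The use of jumps follows Chudnovsky and Seymour \cite{CS-PZ} and Chen \cite{Ch}. Lemma \ref{twisted} below adapts Lemmas 2.6 and 4.1 of \cite{Ch}, Lemma \ref{apart} extends Lemma 4.2 there, and Lemma \ref{grow} takes the place of Lemma 2.5 there. Jumps whose interior is also attached to a neighbor of one end are used in \cite{WW}.

\section{Preliminaries}

For a path $P$, we write $|P|$ for its number of edges, $P^*$ for the path formed by its internal vertices, and $P(s,t)$ for its subpath between $s$ and $t$. Two subgraphs are \emph{anti-complete} if they are disjoint and no edge joins them. For disjoint subgraphs $K$ and $T$, let $N_T(K)$ be the set of vertices of $T$ with a neighbor in $K$. For a vertex $w$ of $T$, let $N_T[w]$ consist of $w$ and its neighbors in $T$.

From now on, fix $\ell\geq4$ and $G\in\mathcal{H}_{\ell}$.

\begin{lemma}\label{gap}
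Every even cycle of $G$ of length at most $4\ell-4$ has length $2\ell$.
\end{lemma}
\begin{proof}
A chord would give two cycles of total length less than $4\ell$. So the cycle is a hole.
\end{proof}

Choose vertices $u,v$ so that the number $k$ of $(u,v)$-paths of length $\ell$ is maximum. Then $k\geq2$. Call these paths \emph{branches}, and let $H$ be their union. The union of two branches contains a cycle and has at most $2\ell$ edges, so it is a shortest cycle of $G$, and in particular a hole. Hence the branches are internally disjoint, and $H$ is a $2$-connected bipartite induced subgraph of $G$. Any two vertices of $H$ lie on a cycle formed by two branches, and so are at distance at most $\ell$ in $H$.

\begin{lemma}\label{frame}
\begin{itemize}
\item[(1)] Each vertex outside $H$ has at most one neighbor in $H$, and those that have one are pairwise nonadjacent.
\item[(2)] $H\del N_H[w]$ is connected for every $w\in V(H)$.
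\end{itemize}
\end{lemma}
\begin{proof}
If (1) fails, there is a cycle of length at most $\ell+3<2\ell$. For (2), we may assume that $v\notin N_H[w]$. If $u\in N_H[w]$, then every remaining vertex reaches $v$ along its branch. Otherwise every remaining vertex reaches $u$ or $v$ along its branch, and a branch avoiding $w$ joins $u$ to $v$.
\end{proof}

The \emph{attachments} of a subgraph $K$ of $G\del V(H)$ are the vertices of $\att(K):=N_H(K)$. A \emph{jump} is an induced path $P$ between two distinct nonadjacent vertices of $H$ such that $P^*$ is disjoint from $H$. Any two nonadjacent attachments of a connected induced subgraph $K$ are the ends of a jump with interior in $K$. The \emph{side attachments} of $P$ are the attachments of $P^*$ other than the ends of $P$.

Since $H$ is bipartite, all paths of $H$ between the ends of a jump $P$ have the same parity. We call $P$ \emph{twisted} if it has the opposite parity. (This corresponds to type-o in \cite{Ch}.) A twisted jump forms an odd cycle with a path of $H$ of length at most $\ell$, so
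\begin{equation}\label{long}
\text{every twisted jump has length at least $\ell+1$.}
\end{equation}

\begin{lemma}\label{twisted}
If a jump is not twisted, then its side attachments separate its ends in $H$. In particular, every jump with at most one side attachment is twisted.
\end{lemma}
\begin{proof}
Let $P$ be a jump with ends $a,b$ that is not twisted, and suppose that some $(a,b)$-path of $H$ avoids the side attachments. A shortest such path forms an even hole with $P$, so $|P|\leq2\ell-2$.

Let $C$ be a cycle of $H$ through $a$ and $b$. Its two $(a,b)$-paths have lengths $d$ and $2\ell-d$, where $2\leq d\leq\ell$. The second forms with $P$ an even cycle of length at most $4\ell-4$, so $|P|=d$ by Lemma \ref{gap}. The first then forms with $P$ a cycle of length $2d$, so $d=\ell$. Thus three paths of length $\ell$ join $a$ and $b$, and $k\geq3$ by the choice of $u,v$.

Since $P$ is not a branch, $\{a,b\}$ and $\{u,v\}$ are different antipodal pairs of $C$. Exchanging $u$ and $v$ if necessary, $C$ contains a $(u,a)$-path and a $(b,v)$-path that are disjoint and have the same length $i$, with $1\leq i\leq\ell/2$. These two paths, $P$, and a branch not contained in $C$ form a cycle of length $2\ell+2i\leq3\ell\leq4\ell-4$. This contradicts Lemma \ref{gap}.

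The last assertion follows because $H$ is $2$-connected.
\end{proof}

\section{Induced subgraphs with at most three attachments}

A \emph{piece} is a connected induced subgraph of $G\del V(H)$ with at most three attachments. By Lemma \ref{twisted}, every jump with interior in a piece is twisted. Two sets $X,Y\subseteq V(H)$ are \emph{linked} if $H$ has two anti-complete connected subgraphs, each of which meets both $X$ and $Y$.

\begin{lemma}\label{apart}
If $K_1,K_2$ are anti-complete pieces, then $\att(K_1)$ and $\att(K_2)$ are not linked.
\end{lemma}
\begin{proof}
Otherwise choose anti-complete paths $L,L'$ of $H$ from $\att(K_1)$ to $\att(K_2)$ with minimum total length, allowing length zero. Both are induced, and each has exactly one vertex in $\att(K_i)$ for $i=1,2$. Join the two vertices in $\att(K_i)$ by a jump $P_i$ with interior in $K_i$. Then $L\cup P_1\cup L'\cup P_2$ is a hole. As $P_1$ and $P_2$ are twisted, this hole is even, and by \eqref{long} it is longer than $2\ell$, a contradiction.
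\end{proof}

\begin{lemma}\label{fork}
Let $K_1,K_2$ be pieces with exactly one common vertex $r$, such that $K_1\del r$ and $K_2\del r$ are anti-complete. Suppose that $r$ has a neighbor $w$ in $H$ and that $\att(K_1)\cap\att(K_2)=\{w\}$. Then $\att(K_i)\subseteq N_H[w]$ for some $i\in\{1,2\}$.
\end{lemma}
\begin{proof}
Suppose otherwise. The graph $H':=H\del N_H[w]$ is connected by Lemma \ref{frame}(2). For $i=1,2$, let $S_i$ be a shortest path in $K_i$ from $r$ to a vertex $s_i$ that has a neighbor $t_i$ in $H'$. Then $t_1\neq t_2$. By Lemma \ref{frame}(1), $s_i\neq r$, and $s_it_i$ is the only edge between $S_i$ and $H'$.

If $w$ had a neighbor $r'\neq r$ in $S_1$, then $r'$ would be nonadjacent to $r$, so the pieces $S_1(r',s_1)$ and $S_2$ would be anti-complete. Their attachments would be linked by the vertex $w$ and the graph $H'$, contrary to Lemma \ref{apart}. The same applies to $S_2$. So adding the edges $wr$ and $s_it_i$ to $S_i$ gives a jump $P_i$, which is twisted.

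Let $L$ be a shortest $(t_1,t_2)$-path in $H'$. Then $(P_1\del w)\cup L\cup(P_2\del w)$ is a hole of length $|P_1|+|P_2|+|L|-2$. This number is even because $P_1$ and $P_2$ are twisted, and it exceeds $2\ell$ by \eqref{long}, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main+}}

Throughout this section we assume, for a contradiction, that $G$ has no vertex of degree two and no $K_1$- or $K_2$-cut.

A \emph{probe at} a vertex $y\in V(H)$ is a piece $R$ such that $\att(R)$ is not a clique and
\[
y\in\att(R)\subseteq\{x,y,w\}
\]
for some edge $xy$ and some vertex $w$ of $H$. With each probe we fix such $x$ and $w$, and call $w$ its \emph{tip}. Necessarily $w\in\att(R)\del\{x,y\}$.

\begin{lemma}\label{grow}
Let $T$ be an induced subgraph of $G$ containing $H$, and let $y\in V(H)$ have degree two in $T$. Then there are a piece $R$ disjoint from $T$, a vertex $r$ of $R$ and an edge $xy$ of $H$ such that $N_T(R)$ contains $y$ and is not a clique, while $N_T(R\del r)\subseteq\{x,y\}$. In particular, there is a probe at every vertex that has degree two in $H$.
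\end{lemma}
\begin{proof}
The vertex $y$ has a neighbor $y'$ outside $T$. Let $Z$ be the component of $G\del V(T)$ containing $y'$. The set $N_T(Z)$ is not a clique, since otherwise it is a $K_1$- or $K_2$-cut separating $Z$ from the rest of $H$. Starting with $y'$, grow a connected induced subgraph $R$ of $Z$ one vertex at a time, and stop as soon as $N_T(R)$ is not a clique. Let $r$ be the last vertex added, possibly $y'$. Then $N_T(R\del r)$ is empty or is a clique containing $y$, so it lies in $\{x,y\}$ for some edge $xy$ of $H$. By Lemma \ref{frame}(1), $R$ is a piece. When $T=H$, it is a probe at $y$.
\end{proof}

\begin{lemma}\label{key}
Let $P$ be a jump with at most one side attachment, and let $y$ be a vertex of degree two in $H$ with $N_H[y]\cap\att(P^*)=\emptyset$. Then one of the following holds.
\begin{itemize}
\item[(1)] There is a probe $R$ at $y$ such that $\att(P^*)$ and $\att(R)$ are not linked.
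\item[(2)] $P$ has a side attachment $c$, and there is $z\in N_H[y]$ such that $H\del\{c,z\}$ is disconnected and $\{c,z\}$ is the set of attachments of some piece.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a,b$ be the ends of $P$. Apply Lemma \ref{grow} to the subgraph $T$ induced by $V(H)\cup V(P)$, obtaining $R$, $r$ and $x$. Note that $R\del r$ is anti-complete to $P^*$.

\medskip
\noindent\emph{Case 1. $\att(R)$ is not a clique.}

Then $R$ is a probe at $y$ whose tip $w$ is adjacent to $r$. We show that (1) holds. Suppose that $\att(P^*)$ and $\att(R)$ are linked. By Lemma \ref{apart}, $r$ has a neighbor $p$ in $P^*$. The two linking subgraphs cannot both meet $\{x,y\}$, so one of them contains $w$. The other shows that neither $\att(R)$ nor $\att(P^*)$ is contained in $N_H[w]$.

Let $M$ be a subpath of $P^*$ from $p$ to a vertex with a neighbor in $H\del N_H[w]$. By Lemma \ref{frame}(1), $p$ has no neighbor in $H$, so it is not an end of $P^*$. Hence $M$ misses an end of $P^*$, and one of $a,b$ is not an attachment of $M$. Therefore $V(M)\cup\{r\}$ induces a piece. Since $x,y\notin\att(P^*)$, this piece and $R$ contradict Lemma \ref{fork}.

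\medskip
\noindent\emph{Case 2. $\att(R)$ is a clique.}

Changing $x$ if necessary, we have $\att(R)\subseteq\{x,y\}$. Since $N_T(R)$ is not a clique, $r$ has a neighbor in $P^*$. Let $p$ and $q$ be its neighbors on $P$ closest to $a$ and to $b$, respectively. Let $S$ be an induced $(y,r)$-path with $S\del y$ contained in $R$. Consider the three jumps
\begin{align*}
P_a&:=S\cup rp\cup P(p,a),\qquad P_b:=S\cup rq\cup P(q,b),\\
P_0&:=\begin{cases}P&\text{if $p=q$,}\\ P(a,p)\cup prq\cup P(q,b)&\text{if $p\neq q$.}\end{cases}
\end{align*}
Each edge of their union lies in exactly two of them, so their total length is even. The three pairwise distances between $a,b,y$ in the bipartite graph $H$ also have an even sum. Hence one of the three jumps, say $J$, is not twisted.

If $b$ were a side attachment of $P_a$, then $p$ would be adjacent to $b$, and so would be the only neighbor of $r$ in $P^*$. As $a,y\notin N_H[b]$, the piece $P^*$ and the piece induced by $V(R)\cup\{p\}$ would contradict Lemma \ref{fork}, with common vertex $p$ and common attachment $b$. So $b$ is not a side attachment of $P_a$, and likewise $a$ is not a side attachment of $P_b$.

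Consequently, apart from the possible side attachment of $P$, the jump $J$ has at most one side attachment $z$, and $z\in\{x,y\}$. (For $J=P_0$, this is because $r$ has at most one neighbor in $H$.) By Lemma \ref{twisted}, $P$ does have a side attachment $c$, the side attachments of $J$ are exactly $c$ and $z$, and $H\del\{c,z\}$ is disconnected. A subpath of $J^*$ from a neighbor of $c$ to a neighbor of $z$ contains neither end of $J^*$, by Lemma \ref{frame}(1). Its attachments are therefore exactly $c$ and $z$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main+}]
We choose a jump $P$, with ends $a,b$, and a vertex $y$ that satisfy the hypotheses of Lemma \ref{key} but neither of its outcomes.

\medskip
\noindent\emph{Case 1. $k=2$, so that $H$ is a cycle.}

Call a piece \emph{wide} if it has exactly two attachments and their distance in $H$ is at least three. If there is a wide piece, let $P$ be a jump with interior in it. One $(a,b)$-path of $H$ has length at least $\ell\geq4$, so we can choose $y$ at distance at least two from both $a$ and $b$. Outcome (2) fails since $P$ has no side attachment.

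If there is no wide piece, let $P$ be a shortest jump; jumps exist by Lemma \ref{grow}. Every side attachment of $P$ is adjacent to both $a$ and $b$, since otherwise Lemma \ref{frame}(1) yields a shorter jump. As $P^*$ is not a wide piece, it follows that $a$ and $b$ have a common neighbor $c$ in $H$, and $\att(P^*)\subseteq\{a,b,c\}$. Let $y$ be antipodal to $c$. Every vertex of $N_H[y]$ is at distance at least $\ell-1\geq3$ from $c$, so outcome (2) would give a wide piece. Moreover, no probe at $y$ has tip $c$, since a shortest path in it from a neighbor of $c$ to a vertex with a neighbor in $N_H[y]$ would be a wide piece.

For either choice of $P$ and $y$, let $R$ be a probe at $y$ with tip $w$. Let $Q,Q'$ be the $(a,b)$-paths of $H$, with $y\in V(Q)$. If $w\in V(Q)$, then $R$ has two nonadjacent attachments $s,t$ on $Q$, with $s$ closer to $a$ along $Q$. The paths $Q(a,s)$ and $Q(t,b)$ link $\att(P^*)$ and $\att(R)$. If $w\notin V(Q)$, then $P$ came from a wide piece, as otherwise $w=c$. So $|Q'|\geq3$, and we may assume that $w$ is nonadjacent to $a$. Now $Q(a,y)$ and $Q'(w,b)$ link the two sets. Thus outcome (1) also fails.

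\medskip
\noindent\emph{Case 2. $k\geq3$.}

Call a vertex of $H$ \emph{deep} if it is not in $N_H[u]\cup N_H[v]$. Every branch has a deep vertex, since $\ell\geq4$. By Lemma \ref{grow}, we can choose a branch $D$ and a probe $F$ at a deep vertex of $D$. Make this choice so that the tip $b$ of $F$ is outside $D$, if possible. If $b\notin V(D)$, let $a$ be the chosen deep vertex. Otherwise let $a$ be any attachment of $F$ outside $N_H[b]$. Let $P$ be a jump from $a$ to $b$ with interior in $F$. All attachments of $P^*$ other than $b$ lie in $D^*$.

Since $k\geq3$, there is a branch $B\neq D$ with $b\notin V(B^*)$. Let $y$ be a deep vertex of $B$. Then $N_H[y]$ lies in $B^*$, so it is disjoint from $\att(P^*)$. Outcome (2) fails, because a third branch keeps $H$ connected when one vertex of $D^*$ and one of $B^*$ are deleted.

Let $R$ be a probe at $y$ with tip $w$. It remains to link $\att(P^*)$ and $\att(R)$. For $s\in V(H)\del\{u,v\}$, let $U_s$ and $V_s$ be the paths from $s$ to $u$ and to $v$ along the branch containing $s$.

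First let $w\in V(B)$. Then $R$ has two nonadjacent attachments on $B$, so $B$ contains two anti-complete paths joining $\att(R)$ to $u$ and to $v$. Also $H\del V(B^*)$ contains two anti-complete paths joining $\{a,b\}$ to $u$ and to $v$. Indeed, if $b\in V(D)$, take subpaths of $D$. Otherwise $a$ is deep, we may assume that $b$ is nonadjacent to $v$, and we take $U_b$ and $V_a$. Joining the two paths at $u$ and the two paths at $v$ gives the linking subgraphs.

Now let $w\notin V(B)$. By the choice of $F$, we have $b\notin V(D)$, so $a$ is deep. If $w\in V(D^*)$, then $D(a,w)$ is anti-complete to one of $u,v$, say $v$, and we take $D(a,w)$ and $V_b\cup V_y$. So assume that $b$ and $w$ both lie outside $B\cup D$. If neither is adjacent to $v$, take $U_b\cup U_w$ and $V_a\cup V_y$. The case in which neither is adjacent to $u$ is symmetric. Otherwise we may assume that $bu$ and $wv$ are edges. Then $b$ and $w$ are distinct and nonadjacent, since $\ell\geq4$, and we take $U_b\cup U_y$ and $V_w\cup V_a$.

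Hence outcome (1) fails as well. This contradiction completes the proof.
\end{proof}

\end{document}
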